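\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\TT}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\e}{\mathrm e}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\cx}{\le_{\rm cx}}
\newcommand{\dhh}{d_{\rm Hell}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{asp}[theorem]{Assumption}

\title{Optimal Fernique inequalities for Besov priors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the tail of an arbitrary norm of a function drawn from a Besov prior with exponent $q\ge1$. Dashti, Harris and Stuart proved a Fernique-like theorem for H\"older norms and asked for its extension to the $q$th power of every norm of full measure. We compare the tail of any such norm with the largest tail of a linear functional that it dominates. For $q\ge2$ the two agree up to a shift by a universal multiple of the mean. For $q<2$ a loss is unavoidable, and we find its exact order. For every $q>1$ this sharpens, for Besov measures, a recent inequality of Zhang; for $q=1$ it shows that his inequality has the optimal order. We also extend the Gaussian concentration inequality for norms to every $q$, with the best leading constants. It follows that the proposed Fernique theorem holds for $q\le2$, with an explicit sharp threshold, and that for $q>2$ it holds precisely when an embedding constant is finite, which can fail. We then apply these results to Bayesian inverse problems.
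\end{abstract}

\maketitle

\section{Introduction}

In the Bayesian treatment of an inverse problem $y=\mathcal G(u)+\eta$, the posterior measure has density proportional to $\exp(-\Phi(u;y))$ with respect to a prior $\mu_0$. Whether this density can be normalized, and how it responds to errors, depends on which functions of $\|u\|$ are integrable under $\mu_0$ \cite{St10}. For Gaussian priors the answer is given by Fernique's theorem and, in sharp form, by the concentration inequality of \cite{Bo75,TIS76}. The Besov priors of \cite{LSS09} replace the Gaussian coefficients by independent ones with density proportional to $\exp(-|x|^q/2)$. Theorem 2.1 of \cite{DHS12} shows that $\exp(\alpha\|u\|_{C^t})$ is then integrable for small $\alpha$. Remark 2 of that paper proposes the same conclusion for the $q$th power of any norm of full measure.

The power $q$ was obtained for H\"older norms in \cite{SS23}, and Besov norms are treated in \cite{HJV24}, in both cases for sufficiently small $\alpha$. For general norms, bounds which lose a constant factor in the exponent follow from \cite{Ta94,La96,SST17}. Related large deviation principles are proved in \cite{Ar04,Au17}. The strongest general result known to us is due to Zhang \cite{Zh26}. Let $N$ be a seminorm of a symmetric log-concave vector and $M=\E N$. Among the linear functionals dominated by $N$, let $w(r)$ be the largest two-sided tail probability and $L(\lambda)$ the largest logarithmic Laplace transform. Proposition 2.3 of \cite{Zh26} states that
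\begin{equation}\label{e:zhang}
\log\E\,\e^{(1-\eps)\lambda N}\le(1-\eps)\bigl(L(\lambda)+A\lambda M\bigr)\qquad(\lambda>0,\ 0<\eps<1)
\end{equation}
with $A=1/\eps$. Corollary 2.4 there bounds $\Pb(N>r)$ by $w(r/8)$ for $r\ge16M$.

The goal of this paper is to determine how much of this loss is real for Besov measures. For $q\ge2$ we prove \eqref{e:zhang} with $\eps=0$ and $A=2^{1-1/q}$, together with
\[
w(r)\le\Pb(N>r),\qquad \Pb(N>r+14M)\le w(r).
\]
For $q<2$ we prove \eqref{e:zhang} and $\Pb(N>r+AM)\le w(r)^{1-\eps}$ with $A=C_q\eps^{-\gamma}$, where
\begin{equation}\label{e:gamma}
\gamma=\frac1q-\frac12\quad(1<q<2),\qquad \gamma=1\quad(q=1),
\end{equation}
and we show that this order is optimal (Theorem \ref{t:tail}). We also prove concentration inequalities in which both the mean and the leading term have their best constants (Theorem \ref{t:conc}). These give the exact Fernique threshold and decide the question of \cite{DHS12} (Theorem \ref{t:fer}). The limit in Theorem \ref{t:fer} could also be extracted from \eqref{e:zhang}. The results which go beyond \cite{Zh26} are Theorems \ref{t:tail} and \ref{t:conc}.

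All our upper bounds come from one-dimensional inequalities which tensorize, in the manner of \cite{Ma91}. Their Gaussian prototype is Vitale's inequality \cite{Vi96}. Augeri \cite{Au19} proved analogues of it for random signs and for exponential variables, and precise comparisons of weak and strong tails for random signs were studied by Oleszkiewicz \cite{Ol14}. In proving Theorem \ref{t:conc} we use Talagrand's monotone transport argument \cite{Ta96} and the weak couplings of Marton \cite{Ma96}; see also \cite{GRST17}.

Section \ref{s:besov} contains the results on Besov measures. In Section \ref{s:bayes} we deduce conditions for a well-posed posterior, and in Section \ref{s:ell} we treat an elliptic inverse problem.

\section{Tails of Besov measures}\label{s:besov}

Fix $1\le q<\infty$ and $s,\kappa>0$, and let $\{\psi_l\}$ be an orthonormal basis of $L^2(\TT^d)$. Put $V(x)=|x|^q/2$, and let $\xi=(\xi_l)_{l\ge1}$ be independent with common law $\mu$ of density proportional to $\e^{-V}$. The $(\kappa,X^{s,q})$ measure $\mu_0$ is the law of
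\[
u=\kappa^{-1/q}\sum_{l\ge1}l^{-(s/d+1/2-1/q)}\xi_l\psi_l .
\]
We identify $u$ with $\xi$. The norm of $X^{s,q}$ is then $\kappa^{-1/q}|\xi|_q$, where $|\cdot|_p$ is the $\ell^p$ norm. We write $v=\E\xi_1^2$ and $\Lambda(t)=\log\E\e^{t\xi_1}$, and $p'$ for the exponent conjugate to $p$. We regard $\R^n$ as a subspace of the space $c_{00}$ of finitely supported sequences, and $P_n$ is the projection onto $\R^n$. The notation $Z\cx Z'$ means that $\E f(Z)\le\E f(Z')$ for all convex $f$. Constants $c,C$ in this section depend only on $q$.

A \emph{measurable seminorm} is a Borel, subadditive, absolutely homogeneous function $N:\R^\N\to[0,\infty]$ with $N(\xi)<\infty$ almost surely. The norm of a space of full measure, extended by $+\infty$, is the main example. We abbreviate $N(\xi)$ to $N$ and set
\begin{gather*}
M=\E N,\qquad T=\{a\in\R^\N:\la a,h\ra\le N(h)\text{ for all }h\in c_{00}\},\\
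\sigma_p=\sup\{N(h):h\in c_{00},\ |h|_p\le1\},\qquad \varsigma=\sqrt v\,\sigma_2,\\
w(r)=\sup_{a\in T}\Pb(|\la a,\xi\ra|>r),\qquad L(\lambda)=\sup_{a\in T}\log\E\e^{\lambda\la a,\xi\ra}.
\end{gather*}
Thus $c_X=\kappa^{1/q}\sigma_q$ is the best constant in $N(h)\le c_X\|h\|_{X^{s,q}}$ on $c_{00}$. If $N$ is lower semicontinuous, it is the embedding constant of $X^{s,q}$.

\begin{lemma}\label{l:red}
Let $N$ be a measurable seminorm.
\begin{itemize}
\item[(i)] $N$ is finite on $c_{00}$, $M<\infty$ and $\E N(P_n\xi)\le M$.
\item[(ii)] The function $N_n(x)=\E N(x,\xi_{n+1},\xi_{n+2},\dots)$ is convex on $\R^n$, with $N\le N_n\le N+M$ and $|N_n(x)-N_n(y)|\le N(x-y)$. Moreover $N_n(P_n\xi)\to N(\xi)$ almost surely.
\item[(iii)] $N(h)=\max_{a\in T}\la a,h\ra$ on $c_{00}$, $\sigma_p=\sup_{a\in T}|a|_{p'}$ and $\varsigma\le\sqrt2M$. For each $a\in T$, $|\la a,\xi\ra|\le N(\xi)$ almost surely.
\end{itemize}
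\end{lemma}

\begin{proof}
By Fubini's theorem some line parallel to the $l$th axis contains two points of $\{N<\infty\}$. Hence $N$ is finite on $c_{00}$. An almost surely finite measurable seminorm has an exponential moment under any log-concave Radon measure \cite[Theorem 3.1]{Bo74}, so $M<\infty$. Symmetry and convexity give $\E N(P_n\xi)\le M$, $\E N(\xi-P_n\xi)\le M$ and $N\le N_n$. The rest of (ii) follows from the triangle inequality and martingale convergence.

The first two claims of (iii) follow from the Hahn--Banach theorem. For nonzero symmetric log-concave $S$ we have $\Pb(|S|>x+y)\le\Pb(|S|>x)\Pb(|S|>y)$. Integrating over $x,y>0$ gives $\E S^2\le2(\E|S|)^2$. Taking $S=\la a,P_n\xi\ra$ shows that $v|a|_2^2\le2M^2$. So $\la a,\xi\ra$ converges almost surely, and we may let $n\to\infty$ in $|\la a,P_n\xi\ra|\le N_n(P_n\xi)$.
\end{proof}

If $N$ vanishes on $c_{00}$ then $N=M$ almost surely, by (ii). We exclude this trivial case from now on.

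\subsection{Inequalities which tensorize}

Let $G:\R\to[0,\infty]$ and $A\ge1$. We call $(G,A)$ \emph{admissible} if, for every finite family of pairs $(s_i,b_i)\in\R^2$,
\begin{equation}\label{e:adm}
\E\exp\max_i\bigl(s_i\xi_1-G(s_i)-b_i\bigr)\le\exp\E\max_i\bigl(As_i\xi_1-b_i\bigr).
\end{equation}
Increasing $G$ preserves admissibility. For a sequence $a$ we write $G(a)=\sum_lG(a_l)$.

\begin{lemma}\label{l:tens}
Let $(G,A)$ be admissible and let $N$ be a measurable seminorm.
\begin{itemize}
\item[(i)] For $\lambda>0$, $\ \log\E\e^{\lambda N}\le A\lambda M+\sup_{a\in T}G(\lambda a)$.
\item[(ii)] Let $\rho\ge0$ and $\lambda_0,B,D>0$. Suppose that for each $a\in T\setminus\{0\}$ there is $\lambda_a\ge\lambda_0$ with $G(\lambda_aa)\le\lambda_a\rho+\log B$. Then
\[
\Pb\bigl(N>\rho+(2A+1)M+D\bigr)\le B\sum_{j\ge0}\exp(-2^j\lambda_0D).
\]
\end{itemize}
\end{lemma}

\begin{proof}
We first show, by induction on $n$, that \eqref{e:adm} holds for $s_i\in\R^n$ with $\la s_i,\xi\ra$ in place of $s_i\xi_1$. We may discard the indices with $G(s_i)=\infty$. Let primes denote the first $n-1$ coordinates and put
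\[
\Theta=\max_i\bigl(\la s_i',\xi'\ra-G(s_i')+As_{i,n}\xi_n-b_i\bigr).
\]
By \eqref{e:adm} in the variable $\xi_n$, the left side is at most $\E'\exp\E_n\Theta$. By H\"older's inequality this is at most $\exp\E_n\log\E'\e^\Theta$, and the induction hypothesis applies. Monotone convergence extends the inequality to arbitrary families, since a supremum of affine functions on $\R^n$ is attained along a countable subfamily.

(i) The function $N_n$ is a supremum of affine functions whose slopes are dominated by $N$ on $\R^n$. By the Hahn--Banach theorem these slopes lie in $P_nT$. Also $\E N_n(AP_n\xi)\le M+(A-1)M$. This proves (i) for $N_n$, and Fatou's lemma gives it for $N$.

(ii) Let $K_j=\{\lambda_aP_na:2^j\lambda_0\le\lambda_a<2^{j+1}\lambda_0\}$ and $\Theta_j=\sup_{t\in K_j}(\la t,\xi\ra-G(t))$. Taking all $b_i=0$ gives $\E\e^{\Theta_j}\le\exp(2^{j+1}\lambda_0AM)$. If $N(P_n\xi)>\rho+2AM+D$, then $\Theta_j\ge2^j\lambda_0(2AM+D)-\log B$ for some $j$. Markov's inequality bounds the probability of this event by the stated sum. Finally, $N(\xi)\le M+\liminf_nN(P_n\xi)$ almost surely, so Fatou's lemma completes the proof.
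\end{proof}

The next criterion reduces admissibility to a bound on exponential tilts of $\mu$.

\begin{lemma}\label{l:crit}
Let $G\ge\Lambda$ be even, convex and $C^1$ on a symmetric interval $J$, and infinite outside $J$. Suppose that
\begin{equation}\label{e:crit}
\E\Bigl[\e^{s\xi_1-G(s)}\bigl(\xi_1-G'(s)-x\bigr)_+\Bigr]\le\E(A\xi_1-x)_+\qquad(s\in J,\ x\ge0).
\end{equation}
Then $(G,A)$ is admissible.
\end{lemma}

\begin{proof}
We may assume that all $s_i\in J$. Let $f$ be a mollification of $\max_i(s_ix-b_i)$ by a symmetric kernel. It is convex, lies above this maximum and approximates it uniformly. Its derivative $s(x)=f'(x)$ takes values in a compact subset of $J$. Define
\[
F(x,y)=\exp\bigl(f(x)+s(x)(y-x)-G(s(x))\bigr).
\]
Given $y$, choose $x$ with $x+G'(s(x))=y$. Then $s(x)$ maximizes $s\mapsto s(y-x)-G(s)$, so
\[
s_iy-G(s_i)-b_i\le f(x)+s_i(y-x)-G(s_i)\le\log F(x,y).
\]
It therefore suffices to bound $\E\sup_xF(x,\xi_1)$. Since $\partial_xF=f''(x)\,(y-G'(s(x))-x)F$,
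\[
\sup_xF(x,y)\le F(0,y)+\int_0^\infty\! f''\,(y-G'(s)-x)_+F\ud x+\int_{-\infty}^0\! f''\,(x+G'(s)-y)_+F\ud x .
\]
Convexity gives $f(x)-xs(x)\le f(0)$, so $F(x,y)\le\e^{f(0)}\e^{s(x)y-G(s(x))}$. Put $y=\xi_1$ and take expectations. Using $G\ge\Lambda$, \eqref{e:crit} and symmetry, we obtain
\[
\E\sup_xF(x,\xi_1)\le\e^{f(0)}\Bigl(1+\int_0^\infty\! f''\,\E(A\xi_1-x)_+\ud x+\int_{-\infty}^0\! f''\,\E(x-A\xi_1)_+\ud x\Bigr).
\]
By Taylor's formula the two integrals sum to $\E f(A\xi_1)-f(0)$. Now use $1+z\le\e^z$.
\end{proof}

Let $X_t$ have law $\e^{tx-\Lambda(t)}\mu(\mathrm dx)$, so that its mean is $\Lambda'(t)$ and its variance is $\Lambda''(t)$. Put $V_m(y)=\frac12(V(m+y)+V(m-y))$. We record two estimates. The first is
\begin{equation}\label{e:Vm}
V_m'(y)\ge V'(y)\qquad(q\ge2,\ m\in\R,\ y\ge0).
\end{equation}
Indeed, $V'$ is convex and superadditive on $[0,\infty)$, and we may take $m\ge0$. For $m\le y$ use convexity. For $m>y$ we have $2V_m'(y)=V'(m+y)-V'(m-y)\ge V'(2y)\ge2V'(y)$.

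The second is
\begin{equation}\label{e:var}
c(1+|t|)^{q'-2}\le\Lambda''(t)\le C(1+|t|)^{q'-2}\qquad(1<q<2).
\end{equation}
For bounded $t$ this holds by continuity. For large $t$, the density of $X_t$ is log-concave with mode $y_t\asymp t^{q'-1}$. By log-concavity, its standard deviation is comparable to the length of the interval on which it exceeds $1/\e$ times its maximum. Since $V''\asymp y_t^{q-2}$ on $[y_t/2,2y_t]$, this length is of order $y_t^{1-q/2}\asymp t^{(q'-2)/2}$.

\begin{proposition}\label{p:tilt}
\textup{(i)} If $q\ge2$, then $(\Lambda,2^{1-1/q})$ is admissible and $\Lambda''\le2v$.

\textup{(ii)} Let $q<2$ and $\Lambda_\eps(s)=(1-\eps)\Lambda(s/(1-\eps))$. There are $C_q$ and $\eps_q\in(0,\frac12]$ such that $(\Lambda_\eps,C_q\eps^{-\gamma})$ is admissible for $0<\eps\le\eps_q$, with $\gamma$ as in \eqref{e:gamma}.
\end{proposition}

\begin{proof}
Let $X_t'$ be an independent copy of $X_t$. Jensen's inequality gives $X_t-\Lambda'(t)\cx X_t-X_t'$. Hence \eqref{e:crit} holds for $G=\Lambda$ at $s=t$ whenever $X_t-X_t'\cx A\xi_1$. Write $\theta=1-\eps$.

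\emph{The case $q\ge2$.} Write $X_t=m+y$ and $X_t'=m-y$. Given $m$, the density of $y$ is proportional to $\e^{-2V_m(y)}$. By \eqref{e:Vm}, its ratio to $\e^{-2V(y)}$ is nonincreasing in $|y|$. So $y$ is symmetric and $|y|$ is stochastically smaller than $2^{-1/q}|\xi_1|$. It follows that $X_t-X_t'\cx2^{1-1/q}\xi_1$. This proves admissibility, and also $2\Lambda''(t)=\E(X_t-X_t')^2\le4v$.

\emph{The case $q=1$.} Here $\Lambda(t)=-\log(1-4t^2)$, and $X_t$ is a difference of independent exponential variables with rates $\frac12-t$ and $\frac12+t$. Thus $X_t-X_t'$ has the law of
\[
\frac{\xi_1}{1-2t}+\frac{\xi_2}{1+2t}\cx\frac{2}{1-4t^2}\,\xi_1 .
\]
Let $G=\Lambda$ on $[-\theta/2,\theta/2]$ and $G=\infty$ elsewhere. Lemma \ref{l:crit} shows that $(G,2/\eps)$ is admissible, and $\Lambda_\eps\ge G$.

\emph{The case $1<q<2$.} Put $p=q'>2$, so that $\gamma p=(p-2)/2$. We verify \eqref{e:crit} for $G=\Lambda_\eps$ at $s=\theta t$, where $G'(s)=\Lambda'(t)$. For $z>0$ we have $y_+\le\e^{zy}/z$. So the left side of \eqref{e:crit} is at most $z^{-1}\e^{B-zx}$, where, with $\delta=z-\eps t$,
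\begin{align*}
B&=\Lambda(\theta t+z)-\theta\Lambda(t)-z\Lambda'(t)\\
&=\bigl[\Lambda(t+\delta)-\Lambda(t)-\delta\Lambda'(t)\bigr]-\eps\bigl[t\Lambda'(t)-\Lambda(t)\bigr].
\end{align*}
By \eqref{e:var} the second bracket is at least $c|t|^p$, and the first is at most
\[
C(z^2+\eps^2t^2)(1+|t|+z)^{p-2}\le C\bigl(1+z^p+z^2|t|^{p-2}+\eps^2|t|^p\bigr).
\]
Young's inequality gives $Cz^2|t|^{p-2}\le\frac c2\eps|t|^p+C'\eps^{-(p-2)/2}z^p$. For small $\eps$ we conclude that $B\le C+C(\eps^{-\gamma}z)^p$, uniformly in $t$. Optimizing over $z\ge\eps^\gamma$ bounds the left side of \eqref{e:crit} by $C\eps^{-\gamma}\exp(-c(\eps^\gamma x)^q)$. The right side is at least $A\,\Pb(\xi_1\ge1+x/A)\ge cA\exp(-C(x/A)^q)$. So \eqref{e:crit} holds with $A=C_q\eps^{-\gamma}$ for large $C_q$.
\end{proof}

\subsection{Comparison with linear functionals}

\begin{theorem}\label{t:tail}
Let $N$ be a measurable seminorm, $r\ge0$ and $\lambda>0$. Then $w(r)\le\Pb(N>r)$ and $L(\lambda)\le\log\E\e^{\lambda N}$. In the other direction:
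\begin{itemize}
\item[(i)] If $q\ge2$, then
\[
\Pb(N>r+14M)\le w(r),\qquad\log\E\e^{\lambda N}\le L(\lambda)+2^{1-1/q}\lambda M.
\]
\item[(ii)] If $q<2$ and $0<\eps<1$, then \eqref{e:zhang} and
\begin{equation}\label{e:shift}
\Pb(N>r+AM)\le w(r)^{1-\eps}
\end{equation}
hold with $A=C_q\eps^{-\gamma}$, where $\gamma$ is given by \eqref{e:gamma}.
\item[(iii)] Let $q<2$ and let $\eps>0$ be small enough, depending on $q$. If \eqref{e:zhang} or \eqref{e:shift} holds with some $A\ge0$ for all $N$, $\lambda$ and $r$, then $A\ge c_q\eps^{-\gamma}$.
\end{itemize}
\end{theorem}

\begin{proof}
The lower bounds follow from Lemma \ref{l:red}(iii). The bounds on Laplace transforms follow from Lemma \ref{l:tens}(i) and Proposition \ref{p:tilt}; for $\eps>\eps_q$ use $\Lambda_\eps\ge\Lambda_{\eps_q}$. For the tail bounds, fix $a\in T\setminus\{0\}$ and put $S=\la a,\xi\ra$, so that $\log\E\e^{\lambda S}=\Lambda(\lambda a)$.

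(i) Every exponential tilt of $S$ has variance at most $2v|a|_2^2\le4M^2$. Choose $\lambda_a$ so that the tilted mean is $r+4M$. The derivative of the tilted mean is the tilted variance, so $\lambda_a\ge1/M$. By Chebyshev's inequality the tilted law gives mass at least $\frac34$ to $(r,r+8M)$. Hence
\[
\tfrac12w(r)\ge\Pb(S>r)\ge\tfrac34\exp\bigl(\Lambda(\lambda_aa)-\lambda_a(r+8M)\bigr).
\]
Apply Lemma \ref{l:tens}(ii) with $\rho=r+8M$, $B=w(r)$, $\lambda_0=1/M$ and $D=M$. Since $A\le2$ and $\sum_j\e^{-2^j}<1$, the claim follows.

(ii) Let $\eps\le\eps_q$ and $\theta=1-\eps$. The function $\ell(x)=-\log\Pb(|S|>x)$ is finite and convex on $[0,\infty)$. Let $k$ be its right derivative at $r$. The density of $|S|$ is at most $\ell'(0)\le k$, so $M\ge\E|S|\ge1/(2k)$. By the tangent inequality for $\ell$, the variable $|S|$ is stochastically smaller than $r+(\mathcal E-\ell(r))/k$, where $\mathcal E$ is standard exponential. Therefore
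\[
\E\e^{\theta kS}\le\eps^{-1}\e^{\theta kr}w(r)^\theta .
\]
With $\lambda_a=\theta^2k\ge1/(8M)$ this gives $\Lambda_\eps(\lambda_aa)\le\lambda_ar+\log(\eps^{-1}w(r)^{\theta^2})$. Apply Lemma \ref{l:tens}(ii) with $D=8M\log(\e/\eps)$. We obtain
\[
\Pb(N>r+C\eps^{-\gamma}M)\le w(r)^{\theta^2}\le w(r)^{1-2\eps}.
\]
For general $\eps$, use this with $\min(\eps/2,\eps_q)$ in place of $\eps$.

(iii) Let $\theta=1-\eps$, and let $0<t_-<t_+$ lie in the interior of $\{\Lambda<\infty\}$. Put $\tau=(t_++t_-)/2$ and $\eta=(t_+-t_-)/2$, and consider
\[
N(x)=\tau\Bigl|\sum_{l\le2n}x_l\Bigr|+\eta\sum_{l\le n}|x_{2l-1}-x_{2l}| .
\]
Here $M\le\sqrt{2v}\,(\tau\sqrt n+\eta n)$. At each extreme point of $T$, every pair of coordinates equals $\pm(t_+,t_-)$ or $\pm(t_-,t_+)$. So $L(\lambda)=n\Lambda(\lambda t_+)+n\Lambda(\lambda t_-)$.

Suppose that \eqref{e:shift} holds. For $\lambda>1$ we have $w(r)\le2\e^{L(\lambda)-\lambda r}$, and integration gives
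\[
\E\e^{\theta N}\le\e^{\theta AM}\Bigl(1+\frac{2\e^{\theta L(\lambda)}}{\lambda-1}\Bigr).
\]
The same bound is immediate from \eqref{e:zhang} if $\lambda\le2$. On the other hand, $N(x)$ is at least the sum over $l\le n$ of $\max(t_+x_{2l-1}+t_-x_{2l},\,t_-x_{2l-1}+t_+x_{2l})$. Thus
\[
\E\e^{\theta N}\ge\bigl(2\varrho\,\e^{\Lambda(\theta t_+)+\Lambda(\theta t_-)}\bigr)^n,\qquad\varrho=\Pb(X_{\theta t_+}>X_{\theta t_-}),
\]
where the two tilts are independent. Take logarithms, divide by $n$, and let $n\to\infty$ and then $\lambda\downarrow1$. Since $\theta\Lambda(t)-\Lambda(\theta t)\le\eps t\Lambda'(t)$, we find
\begin{equation}\label{e:low}
\sqrt{2v}\,A\eta\ge\log(2\varrho)-\eps t_+\Lambda'(t_+)-\eps t_-\Lambda'(t_-).
\end{equation}
It remains to choose $t_\pm$ with $\eta\le C\eps^\gamma$, $\varrho\ge\frac34$ and $\eps t_\pm\Lambda'(t_\pm)\le\frac1{10}$. The right side of \eqref{e:low} then exceeds $\frac15$.

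For $1<q<2$ take $t_-=(\delta/\eps)^{1/q'}$ and $t_+=t_-+Kt_-^{1-q'/2}$, so that $t_+/t_-\to1$ as $\eps\to0$. By \eqref{e:var}, $\eps t_\pm\Lambda'(t_\pm)\le C\delta$. Also $X_{\theta t_+}-X_{\theta t_-}$ has mean at least $cKt_-^{q'/2-1}$ and variance at most $Ct_-^{q'-2}$. So we fix $\delta$ small and, using Chebyshev's inequality, $K$ large. Then $\eta$ is a constant multiple of $\eps^{1/2-1/q'}=\eps^\gamma$.

For $q=1$ take $t_+=\frac12-10\eps$ and $t_-=\frac12-100\eps$, so that $\eta=45\eps$. Since $t\Lambda'(t)\le1/(1-2t)$, we have $\eps t_\pm\Lambda'(t_\pm)\le\frac1{20}$. As $\eps\to0$, the variables $\eps X_{\theta t_+}$ and $\eps X_{\theta t_-}$ converge in law to exponentials with rates $21/2$ and $201/2$. Hence $\varrho\to201/222>\frac34$.
\end{proof}

\subsection{Concentration with sharp constants}

For $q=2$, part (i) of the next theorem is the Gaussian concentration inequality for norms.

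\begin{theorem}\label{t:conc}
Let $N$ be a measurable seminorm and $r>0$.
\begin{itemize}
\item[(i)] If $q\ge2$, then $\ \Pb\bigl(N\ge M+\sigma_q(2r)^{1/q}\bigr)\le\e^{-r}$.
\item[(ii)] If $q<2$, then $\ \Pb\bigl(N\ge M+\sigma_q(2r)^{1/q}+\varsigma\sqrt{28r}\bigr)\le\e^{-r}$.
\end{itemize}
\end{theorem}

\begin{proof}
Call $\nu=F\mu$ \emph{regular} if it is a probability measure and $\log F$ is bounded and continuous. Write $H=\int\log F\ud\nu$. Let $\chi\ge0$ be a convex function with $\chi(0)=0$ and Legendre transform $\chi^*$. Suppose that for every regular $\nu$ there are random variables $Y,Z$ with
\begin{equation}\label{e:coup}
Y\sim\nu,\qquad Z\cx\xi_1,\qquad\E\chi(Y-Z)\le H.
\end{equation}
We claim that $(\chi^*,1)$ is admissible. Let $f(x)=\max_i(s_ix-b_i)$ and $g(y)=\max_i(s_iy-\chi^*(s_i)-b_i)$. Put $f_k=\max(f,-k)$, and let $g_k$ be $g$ truncated to $[-k,k]$. Then $g_k(y)\le f_k(z)+\chi(y-z)$ for all $y,z$. Taking $F$ proportional to $\e^{g_k}$ gives
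\[
\log\E\e^{g_k(\xi_1)}=\E g_k(Y)-H\le\E f_k(Z)\le\E f_k(\xi_1),
\]
and the claim follows as $k\to\infty$. By Lemma \ref{l:tens}(i), \eqref{e:coup} therefore implies
\begin{equation}\label{e:lap}
\log\E\e^{\lambda(N-M)}\le\sup_{h\in c_{00}}\Bigl(\lambda N(h)-\sum_l\chi(h_l)\Bigr).
\end{equation}
Put $\varphi_1(\rho)=\rho^q/(2\sigma_q^q)$ and $\varphi_2(\rho)=\rho^2/(28\varsigma^2)$, and let $R=|\xi_1|$.

(i) We may assume $\sigma_q<\infty$. We prove \eqref{e:coup} with $\chi=V$. Let $U$ be the increasing map which sends $\mu$ to $\nu$. It is $C^1$. Also $U(x)-x$ is bounded, because the tails of $\nu$ and $\mu$ are comparable and those of $\mu$ are log-concave. This justifies the integrations below. The change of variables formula gives
\[
H=\E\bigl[V(U(\xi_1))-V(\xi_1)-\log U'(\xi_1)\bigr].
\]
For $x\ge0$ write $U(\pm x)=m(x)\pm S(x)$, so that $S\ge0$ and $S(0)=0$. Average over the sign of $\xi_1$, use $\log y\le y-1$, and integrate by parts. With $m,S,S'$ evaluated at $R$, this yields
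\[
H\ge\E\bigl[V_m(S)-V(R)-(S'-1)\bigr]=\E\bigl[V_m(S)-V(R)-V'(R)(S-R)\bigr].
\]
Let $\zeta=\min(S,R)$. We have
\[
V_m(S)-V_m(S-\zeta)\ge V(S)-V(S-\zeta)\ge V(R)+V'(R)(S-R).
\]
The first inequality is \eqref{e:Vm}. The second is convexity of $V$ if $S\le R$. If $S>R$, it follows by integrating $V'(R+y)-V'(y)\ge V'(R)$ over $0\le y\le S-R$. Thus $H\ge\E V_m(S-\zeta)$.

Set $Y=U(\xi_1)$ and $Z=\zeta\operatorname{sign}\xi_1$. Then $\E V(Y-Z)=\E V_m(S-\zeta)\le H$. Given $R$, the variable $Z$ is centred and lies in $[-R,R]$, so $Z\cx\xi_1$. This proves \eqref{e:coup}. The right side of \eqref{e:lap} is at most $\sup_{\rho\ge0}(\lambda\rho-\varphi_1(\rho))$, and Chernoff's bound gives (i).

(ii) We begin with a standard exponential variable $\mathcal E$. Consider a law whose log-density relative to that of $\mathcal E$ is bounded and continuous, and let $\tilde H$ be its relative entropy. The increasing map onto this law has the form $x+k(x)$, with $k,k'$ bounded and $k(0)=0$. Evaluating at $\mathcal E$, we have $\tilde H=\E[k-\log(1+k')]$.

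Let $\omega(k)=(1+k/2)^{-1}$ for $k\ge0$ and $\omega(k)=1-k/2$ for $k<0$, and let $\Omega(k)=\int_0^k\omega$. We use $-\log y\ge1+\log\omega-\omega y$ and the integration by parts $\E[\omega(k)k']=\E\Omega(k)$. These give
\[
\tilde H\ge\E j(k),\qquad j=k+1+\log\omega-\omega-\Omega .
\]
We claim that $j\ge0$ and
\begin{equation}\label{e:j}
|k|\le j+\sqrt{8j}.
\end{equation}
Put $z=|k|/2$. For $k<0$ we have $j=z^2-z+\log(1+z)\ge z^2/2=k^2/8$. For $k\ge0$ put $\Delta=k-j=3\log(1+z)-z/(1+z)$. Differentiating in $z$,
\[
\Delta'=\frac{3z+2}{(1+z)^2}\le2,\qquad j'=\frac{2z^2+z}{(1+z)^2}.
\]
So $0\le\Delta\le2z$ and $(\Delta^2)'\le4z\Delta'\le8j'$. This proves \eqref{e:j}.

Let $Q$ be the inverse of the convex function $x\mapsto-\log\Pb(R>x)$. Then $Q$ is concave and subadditive, and we may take $R=Q(\mathcal E)$. Superadditivity of $V$ gives $\Pb(R>x)\le\e^{-V(x)}$, so $V(Q(x))\le x$. The density of $R$ is at most $1/Q'(0)$, so $Q'(0)^2\le3v$ and $Q(x)\le\sqrt{3v}\,x$.

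Now let $\nu$ be regular, and let $p_\pm$ be the masses it gives to the two half-lines. The chain rule reads $H=H_0+H_1$. Here $H_0$ is the relative entropy of the sign, and $H_1$ is the average conditional relative entropy of the modulus. Let $\tau$ be a sign with probabilities $p_\pm$, independent of $\mathcal E$. Apply the construction above on each half-line, in the coordinate $Q^{-1}(|x|)$. We obtain $Y=\tau Q(\mathcal E+k)\sim\nu$, where $k$ depends on $\tau$ and $\mathcal E$, and $\E j(k)\le H_1$. By \eqref{e:j},
\[
|Y-\tau R|\le Q(|k|)\le Q(j)+\sqrt{24vj}.
\]
Set $Z=\tau R\min(p_+,p_-)/p_\tau$. Given $R$, it is centred and lies in $[-R,R]$, so $Z\cx\xi_1$. With $p=\max(p_+,p_-)$, Pinsker's inequality gives $\E(\tau R-Z)^2=v(2p-1)^2/p\le4vH_0$. Hence $Y-Z=h_1+h_2$, where
\[
\E V(h_1)\le H,\qquad\E h_2^2\le\bigl(\sqrt{24vH_1}+\sqrt{4vH_0}\bigr)^2\le28vH .
\]
So for each $\beta\in(0,1)$, \eqref{e:coup} holds with
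\[
\chi(h)=\inf_{h_1+h_2=h}\bigl((1-\beta)V(h_1)+\beta h_2^2/(28v)\bigr).
\]
The right side of \eqref{e:lap} is then at most
\[
\sup_{\rho_1,\rho_2\ge0}\bigl(\lambda(\rho_1+\rho_2)-(1-\beta)\varphi_1(\rho_1)-\beta\varphi_2(\rho_2)\bigr).
\]
Note that $\sigma_q\le\sigma_2<\infty$. Let $\rho_i^*=\varphi_i^{-1}(r)$, and choose $\beta,\lambda$ with $\lambda=(1-\beta)\varphi_1'(\rho_1^*)=\beta\varphi_2'(\rho_2^*)$. By convexity the supremum equals $\lambda(\rho_1^*+\rho_2^*)-r$. Markov's inequality gives (ii).
\end{proof}

\begin{remark}
The coefficient of $M$ cannot be reduced, as $N=n^{-1}\sum_{l\le n}|\xi_l|$ and the law of large numbers show. The term in $\varsigma$ cannot be omitted for $q<2$, as $N=n^{-1/2}|\sum_{l\le n}\xi_l|$ and the central limit theorem show. The coefficient of $\sigma_q$ is optimal for each individual $N$, by the next theorem.
\end{remark}

\begin{theorem}\label{t:fer}
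Let $N$ be a measurable seminorm, and put $\alpha^*=1/(2\sigma_q^q)=\kappa/(2c_X^q)$. Then
\[
\lim_{r\to\infty}r^{-q}\log\Pb(N>r)=-\alpha^*.
\]
In particular $\E\exp(\alpha N^q)$ is finite for $\alpha<\alpha^*$ and infinite for $\alpha>\alpha^*$. Moreover:
\begin{itemize}
\item[(i)] If $q\le2$, then $\alpha^*>0$, and $\E\exp(\alpha N^q)<\infty$ if and only if $\alpha<\alpha^*$.
\item[(ii)] If $q>2$ and $s>d/q$, there is a Hilbert space $X\subset L^2(\TT^d)$ of full measure such that $\E\exp(\alpha\|u\|_X^p)=\infty$ for all $\alpha>0$ and $p>2$.
\end{itemize}
\end{theorem}

\begin{proof}
Theorem \ref{t:conc} bounds the upper limit by $-\alpha^*$. For the lower limit take $h\in\R^n$ with $N(h)>1$. For large $r$, the event $|P_n\xi-rh|_q\le1$ implies $N(P_n\xi)>r$. Its probability is at least a constant times $\exp(-(r|h|_q+1)^q/2)$. By symmetry $\Pb(N>r)\ge\frac12\Pb(N(P_n\xi)>r)$. So the lower limit is at least $-|h|_q^q/2$, and we optimize over $h$.

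(i) We have $\sigma_q\le\sigma_2<\infty$, so only $\alpha=\alpha^*$ remains. For $q=1$,
\[
\log\E\e^{\alpha^*N}\ge\sup_{a\in T}\sup_l\Lambda(\alpha^*a_l)=\Lambda(\tfrac12)=\infty.
\]
Let $1<q\le2$ and $V'(m)=t$. Clarkson's inequality gives $V_m(y)\le V(m)+V(y)$. Pairing $m+y$ with $m-y$, we get
\[
\int\e^{tx-V(x)}\ud x\ge\int\e^{tm-V_m(y)}\ud y\ge\e^{V^*(t)}\int\e^{-V(y)}\ud y .
\]
Thus $\Lambda\ge V^*$, and $\log\E\e^{\lambda N}\ge L(\lambda)\ge V^*(\lambda\sigma_q)$. The variables $\exp(\lambda N-V^*(\lambda\sigma_q))$ therefore have mean at least one. They are bounded by $\exp(\alpha^*N^q)$ and tend to zero as $\lambda\to\infty$. By dominated convergence, this bound is not integrable.

(ii) Let $X$ consist of the $u\in L^2(\TT^d)$ for which
\[
\|u\|_X^2=\|u\|_{L^2}^2+\sum_{k\ge1}k^{-2}2^{-k}\Bigl(\sum_{2^k\le l<2^{k+1}}\xi_l\Bigr)^2
\]
is finite. This is a Hilbert space, and $\E\|u\|_X^2<\infty$. With probability $\Pb(\xi_1\ge1)^{2^k}$, every $\xi_l$ in the $k$th block is at least $1$, and then $\|u\|_X\ge2^{k/2}/k$. Let $k\to\infty$.
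\end{proof}

\begin{remark}
For $t<s-d/q$, the wavelet H\"older norm used in \cite{DHS12} is $\|u\|_{C^t}=\kappa^{-1/q}\sup_ll^{(t-s)/d+1/q}|\xi_l|$. It has $c_X=1$, so $\alpha^*=\kappa/2$ for every $q$. More generally, $\alpha^*>0$ for every norm dominated by this one.
\end{remark}

\section{Consequences for Bayesian inverse problems}\label{s:bayes}

Let $X$ and $Y$ be Banach spaces. Suppose that $\|\cdot\|_X$ is a measurable seminorm for $\mu_0$ with $\alpha^*>0$; for $q\le2$ the last condition is automatic. The posterior is
\[
\mu^y(\mathrm du)=Z(y)^{-1}\e^{-\Phi(u;y)}\mu_0(\mathrm du),\qquad Z(y)=\int\e^{-\Phi(u;y)}\mu_0(\mathrm du).
\]
In \cite{DHS12} the bounds below are linear in $\|u\|_X$.

\begin{asp}\label{a:phi}
The function $\Phi$ is measurable. There are $\alpha_1,\alpha_2\ge0$ and, for each $r>0$, a constant $C$ such that for $\|y\|_Y,\|y'\|_Y\le r$:
\begin{itemize}
\item[(i)] $\Phi(u;y)\ge-C-\alpha_1\|u\|_X^q$ for all $u\in X$;
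\item[(ii)] $\Phi(u;y)\le C$ if $\|u\|_X\le r$;
\item[(iii)] $|\Phi(u;y)-\Phi(u;y')|\le\exp(C+\alpha_2\|u\|_X^q)\|y-y'\|_Y$ for all $u\in X$.
\end{itemize}
\end{asp}

\begin{theorem}\label{t:bayes}
If Assumption \ref{a:phi}(i)--(ii) holds with $\alpha_1<\alpha^*$, then $0<Z(y)<\infty$. If also (iii) holds with $\alpha_1+2\alpha_2<\alpha^*$, then $y\mapsto\mu^y$ is Lipschitz on bounded sets in the Hellinger metric.
\end{theorem}

\begin{proof}
We follow the argument of \cite{St10}. Theorem \ref{t:fer} and (i) give $Z(y)<\infty$. By (ii), $Z(y)\ge\e^{-C}\mu_0(\|u\|_X\le r)$, which is positive for large $r$. With $g_y=\e^{-\Phi(\cdot;y)/2}$ we have
\begin{equation}\label{e:hell}
\dhh(\mu^y,\mu^{y'})\le\sqrt2\,Z(y)^{-1/2}\|g_y-g_{y'}\|_{L^2(\mu_0)}.
\end{equation}
By (i) and (iii), $|g_y-g_{y'}|^2\le\exp(3C+(\alpha_1+2\alpha_2)\|u\|_X^q)\|y-y'\|_Y^2$. This is integrable by Theorem \ref{t:fer}.
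\end{proof}

\begin{remark}
The first threshold is sharp. Let $y$ given $u$ be a centred real Gaussian with variance $\exp(-2\alpha_1\|u\|_X^q)$, and let $\e^{-\Phi}$ be its density relative to the standard Gaussian. Then (i) and (ii) hold, and $Z(0)=\E\exp(\alpha_1\|u\|_X^q)$.
\end{remark}

\section{Application to an elliptic inverse problem}\label{s:ell}

Let $p(u)$ be the mean-zero solution of $-\nabla\cdot(\e^u\nabla p)=f$ on $\TT^d$, where $f\in H^{-1}$ is nonzero and has mean zero. The data are $y=\mathcal G(u)+\eta$. Here $\mathcal G(u)$ consists of finitely many bounded linear functionals of $p(u)\in H^1$, and $\eta$ is a centred Gaussian with invertible covariance $\Gamma$. Let $\{\psi_l\}$ be a periodized basis of continuous, compactly supported wavelets with $\psi_1=1$, and let $0<t<s-d/q$. Write $\mu^{y,n}$ for the posterior obtained by replacing $\mathcal G(u)$ with $\mathcal G(P_nu)$. Put $c_\infty=\sup_ll^{1/2-s/d}\|\psi_l\|_\infty$. For a fixed basis, $c_\infty=1$ once $s$ is large.

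\begin{theorem}
\textup{(i)} Let $q=1$ and $k>0$. Then $\E\|\nabla p\|_{L^2}^k$ is finite if $k<\kappa/(2c_\infty)$, and infinite if $k\ge\kappa/2$.

\textup{(ii)} If $q>1$, or if $q=1$ and $\kappa>4c_\infty$, then $\dhh(\mu^y,\mu^{y,n})\le Cn^{-t/d}$ with $C$ independent of $n$.
\end{theorem}

\begin{proof}
Summing over wavelet levels gives $\|u-P_nu\|_\infty\le Cn^{-t/d}\|u\|_{C^t}$. It also shows that $N=\sup_n\|P_nu\|_\infty$ satisfies $\|u\|_\infty\le N\le C\|u\|_{C^t}$. By Theorem \ref{t:fer}, $\E\e^{kN}<\infty$ for every $k$ if $q>1$. For $q=1$ we have $\sigma_1=c_\infty/\kappa$, so the same holds for $k<\kappa/(2c_\infty)$.

(i) The energy estimate $\|\nabla p\|_{L^2}\le C\e^{\|u\|_\infty}$ gives the first claim. For the second, note that $p(u)=\e^{-\xi_1/\kappa}p(u-\xi_1/\kappa)$, and that the two factors are independent.

(ii) Differentiate the equation along the segment from $u$ to $P_nu$, and denote derivatives by dots. Testing with $\dot p$ gives
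\[
\int\e^u|\nabla\dot p|^2\le\|\dot u\|_\infty^2\int\e^u|\nabla p|^2\le C\e^N\|\dot u\|_\infty^2
\]
along the segment. Hence $|\mathcal G(u)-\mathcal G(P_nu)|\le C\e^Nn^{-t/d}\|u\|_{C^t}$. The function $z\mapsto\exp(-|\Gamma^{-1/2}(y-z)|^2/4)$ is globally Lipschitz. As in \eqref{e:hell}, it follows that
\[
\dhh(\mu^y,\mu^{y,n})^2\le Cn^{-2t/d}\,\E\bigl[\e^{2N}\|u\|_{C^t}^2\bigr].
\]
The expectation is finite by H\"older's inequality.
\end{proof}

For $q>1$ the integrability used here also follows from \cite{SS23}. For $q=1$, explicit constants replace the constant $r^*$ of \cite{DHS12}, where pointwise observations are considered.

\section{Conclusion}

We have compared the tail of an arbitrary norm under a Besov prior with the tails of linear functionals, and found the optimal order of the loss for every $q\ge1$. The loss is a bounded multiple of the mean exactly when $q\ge2$. The Fernique theorem proposed in \cite{DHS12} holds for all norms of full measure exactly when $q\le2$, and for every $q$ the threshold is $\kappa/(2c_X^q)$.

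We have not optimized the numerical constants $14$ and $28$, or the constants $C_q$. For $q>2$ we make no claim about integrability at $\alpha=\alpha^*$. Unlike \eqref{e:zhang}, our arguments use independence of the coefficients. It would be of interest to identify the dependent log-concave priors for which \eqref{e:zhang} holds with $\eps=0$.

\end{document}
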